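# Charged vector meson condensation under magnetic field: exact bounds in the NJL model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged $\rho$ condensation is studied analytically in the two-flavor Nambu–Jona-Lasinio model, at leading order in $1/N_c$ and with Pauli–Villars regularization. The Schwinger phases and all Landau levels are kept. It is proved that the mass of the $\rho^+$ with $s_z=+1$ vanishes at some magnetic field if and only if $G_V>\frac98G_S$. Whenever the vacuum $\rho$ is bound, such a field must exceed the point-like value $eB=m_\rho^2$, and the weak-field slope of the squared mass lies between $-9/8$ and $-1$. Condensates of finite amplitude are also treated. With two Pauli–Villars subtractions and $G_V\le\frac98G_S$, no spin-aligned vortex lattice can lower the vacuum energy. For $G_V\le(\sqrt3-1)G_S$ the same holds for arbitrary charged and neutral transverse vector condensates, at every magnetic field and temperature.

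## I. Introduction

Non-central heavy ion collisions create magnetic fields of hadronic strength [1]. Such fields enhance the chiral condensate [2], and they may also make the vacuum superconducting [3]. The second possibility is suggested by the lowest level of a point-like charged $\rho$ meson,

$$M_\rho^2(B)=m_\rho^2-eB, \tag{1}$$

which becomes tachyonic above $eB_c=m_\rho^2\simeq0.6\ {\rm GeV}^2$.

For a composite meson the outcome has been disputed. Lattice calculations find a nonzero mass [4, 5]. Ref. [4] also gives an argument of Vafa–Witten type, which was contested in [6] and which, as its authors note, does not apply to the Nambu–Jona-Lasinio (NJL) model.

In the NJL model, Chernodub [7] obtained a vortex lattice at $eB_c\sim1\ {\rm GeV}^2$ in the lowest Landau level (LLL) approximation. The combination $1/G_V-8/(9G_S)$, which is central below, first appeared in that work, where it sets the value of a finite critical field. Liu, Yu and Huang [8] included higher Landau levels with a soft cutoff. They found $M_\rho^2=m_\rho^2-\kappa\,eB$ with $\kappa\approx3$, and hence $eB_c\simeq0.2\ {\rm GeV}^2$. Cao [9] found a delayed transition with two flavors and none with three.

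Carlomagno et al. [10] showed that the Schwinger phases require the meson to occupy a Landau state instead of the zero-momentum state used in [8]. They then found no condensation up to about $1\ {\rm GeV}^2$. Refs. [11–13] also find a nonvanishing mass. In these works the pole equation is solved numerically for chosen parameters. They therefore leave open other couplings and stronger fields. A pole equation also cannot detect a first-order transition.

The aim of this work is to answer these questions by exact inequalities. In the Pauli–Villars regularized model we prove the following.

1. The mass of the spin-aligned $\rho^+$ vanishes at some field if and only if $G_V>\frac98G_S$. For $G_V<\frac98G_S$ it obeys the lower bound (20) at all fields.
2. For all couplings that bind the vacuum $\rho$, one has $eB_c>m_\rho^2$ and $1<\kappa<9/8$.
3. With two subtractions and $G_V\le\frac98G_S$, no spin-aligned condensate of any amplitude or periodic transverse profile is favored, even if the constituent mass readjusts.
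4. For $G_V\le(\sqrt3-1)G_S$, statement 3 extends to all transverse vector fields, any number of subtractions and any temperature.

Sec. II defines the model and Sec. III evaluates the quark loop. The four statements are derived in Sec. IV and their scope is discussed in Sec. V. Two auxiliary estimates are proved in the appendices.

## II. The SU(2) NJL model with a vector condensate

We use the Lagrangian of Refs. [8, 13],

$$\mathcal L=\bar\psi(i\gamma^\mu D_\mu-m_0)\psi+G_S\left[(\bar\psi\psi)^2+(\bar\psi i\gamma^5\vec\tau\psi)^2\right]-G_V\left[(\bar\psi\gamma^\mu\tau^a\psi)^2+(\bar\psi\gamma^\mu\gamma^5\tau^a\psi)^2\right], \tag{2}$$

with $\tau^a=(1,\vec\tau)$ and $m_0,G_S,G_V>0$. The field points along $x_3$. We absorb $e$ into $B>0$ and write $B_u=2B/3$, $B_d=B/3$.

The mean fields are a uniform constituent mass $M\ge0$ and smooth static vector fields $V_i^a(x_1,x_2)$, $i=1,2$. The latter are periodic under the magnetic translations of an arbitrary lattice whose cell carries an integer number of $d$-quark flux quanta. This includes every Abrikosov lattice, after enlarging its cell. We write $V^2=\sum_{i,a}(V_i^a)^2$, and $\langle\cdot\rangle$ denotes the cell average.

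The quark energies are the square roots of the eigenvalues of $p_3^2+M^2+\mathcal D^2$, where in spin space

$$\mathcal D=\begin{pmatrix}0&A\\A^\dagger&0\end{pmatrix},\qquad A=\Pi_1-i\Pi_2-\hat v,\qquad \hat v=(V_1^a-iV_2^a)\tau^a. \tag{3}$$

Here $\Pi_i$ is the kinetic momentum, and ${\rm tr}\,\hat v^\dagger\hat v=2V^2$. The operators at $V=0$ are denoted by $\mathcal D_0$ and $A_0$.

We call the field *spin-aligned* if only the entry $v=\hat v_{ud}$ is nonzero, so that $|v|^2=2V^2$. Such a field couples $d_\downarrow$ to $u_\uparrow$ and describes the $\rho^+$ with $s_z=+1$.

The thermodynamic potential at zero chemical potential is

$$\Omega(M,V)=\frac{(M-m_0)^2}{4G_S}+\frac{\langle V^2\rangle}{4G_V}+\Omega_q(M,V), \tag{4}$$

$$\Omega_q=N_c\int_0^\infty\frac{dz}{z}\,R(z)\,g_T(z)\,\overline{\rm Tr}\,e^{-z\mathcal D^2},\qquad R(z)=e^{-zM^2}\left(1-e^{-z\Lambda^2}\right)^N. \tag{5}$$

The ingredients of Eq. (5) are as follows.

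- The integer $N\ge2$ counts the Pauli–Villars subtractions. For $N=2$ a field-independent constant is dropped. Ref. [13] uses $N=3$.
- The function $g_T(z)=T\sum_l\int\frac{dp_3}{2\pi}e^{-z(\omega_l^2+p_3^2)}$ is positive, and equals $1/(4\pi z)$ at $T=0$. We take $T=0$ except in Sec. IV D.
- $\overline{\rm Tr}$ is the trace per unit area. It equals the trace on one cell, divided by the cell area and averaged over the Bloch momentum.

Define

$$\theta(z)=\frac\pi2\,\overline{\rm Tr}\,e^{-z\mathcal D_0^2}=\frac14\sum_{f=u,d}B_f\coth(B_fz). \tag{6}$$

At $V=0$ the gap equation reads

$$\frac{1-m_0/M}{4G_S}=K,\qquad K=C\int_0^\infty\frac{dz}{z}R\,\theta,\qquad C=\frac{N_c}{2\pi^2}. \tag{7}$$

The left side increases with $M$, while $K$ decreases with $M$ and increases with $B$. The solution $M(B)$ is therefore unique and increasing, and it satisfies $4G_SK<1$.

## III. Quark loop under magnetic field

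### A. Overlap of the $u$ and $d$ Landau levels

Let $H_u$ and $H_d$ be the $u_\uparrow$ and $d_\downarrow$ blocks of $\mathcal D_0^2$. Their levels are $\epsilon_n=2B_un$ and $\epsilon_k'=2B_dk$, with $n,k\ge0$.

If $L$ is the Landau level number of a particle of charge $q$, and $0<X\le1$, Mehler's formula gives

$$(1-X)^L(\mathbf x,\mathbf y)=\frac{|q|B}{2\pi X}\exp\left[-\frac{|q|B}{4}\left(\frac2X-1\right)|\mathbf x-\mathbf y|^2+iq\,\Phi(\mathbf x,\mathbf y)\right], \tag{8}$$

where $q\Phi$ is the Schwinger phase. The operators $e^{-sH_u}$ and $e^{-s'H_d}$ have this form, with $X_u=1-e^{-2B_us}$ and $X_d=1-e^{-2B_ds'}$.

The product $e^{-sH_u}(\mathbf x,\mathbf y)\,e^{-s'H_d}(\mathbf y,\mathbf x)$ is proportional to (8) with $q=1$ and $1/X=2/(3X_u)+1/(3X_d)\ge1$. Since $(1-X)^L\le1$, comparing prefactors gives

$$\overline{\rm Tr}\left[e^{-sH_u}\,v\,e^{-s'H_d}\,v^*\right]\le\frac{w(s,s')}{2\pi}\langle|v|^2\rangle, \tag{9}$$

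with equality when $v$ lies in the meson LLL. Here

$$w(s,s')=\frac{2B}{3(X_u+2X_d)}=\sum_{n,k}w_{nk}\,e^{-s\epsilon_n-s'\epsilon_k'},\qquad w_{nk}=\frac{2B}{9}\binom{n+k}{n}\frac{2^k}{3^{n+k}}. \tag{10}$$

These weights are known [10, 13].

We now compare $w$ with the kernel of the gap equation. The inequality between harmonic and arithmetic means gives

$$w\le\frac{2B}{27}\left(\frac1{X_u}+\frac2{X_d}\right)\le\frac{2B}{27}\left(\frac4{X_u}+\frac2{X_d}-3\right).$$

At $s=s'$ the last expression equals $\frac89\theta(s)$. It is also a sum of a function of $s$ and a function of $s'$. Therefore

$$w(s,s')+w(s',s)\le\frac89\left[\theta(s)+\theta(s')\right]. \tag{11}$$

### B. Polarization function of the charged $\rho$ meson

Take a spin-aligned field in the meson LLL, with energy $E$ and no momentum along $x_3$. This mode does not mix with the pion [10], and the reflection $x_3\to-x_3$ forbids mixing with the axial vector.

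The $u_\uparrow$ and $d_\downarrow$ blocks of the Euclidean quark propagator are $(M-i\gamma\cdot p)/(p^2+M^2+H_f)$, with $p=(p_3,p_4)$. The Dirac trace in the loop gives $2(p\cdot p'+M^2)$. By Eq. (9), the quadratic action is $[1/(4G_V)-J(E)]\langle V^2\rangle$, where

$$J(E)=\frac{2N_c}{\pi}\sum_{n,k}w_{nk}\int\frac{d^2p}{(2\pi)^2}\frac{p\cdot p'+M^2}{(p^2+M^2+\epsilon_n)(p'^2+M^2+\epsilon_k')} \tag{12}$$

and $(p-p')^2=-E^2$. The subtractions $M^2\to M^2+j\Lambda^2$ are understood. This is the loop of Refs. [10, 13]. The mass is determined by

$$4G_VJ(M_\rho)=1. \tag{13}$$

Introduce proper times $s=xz$ and $s'=(1-x)z$, and put $h(x)=x(1-x)$. The momentum integral leaves the integrand $Cw\,e^{-z(M^2-E^2h)}(M^2+E^2h+1/z)$. Integrating by parts in $z$, we obtain for $E<2M$

$$J(E)=C\int_0^\infty\frac{dz}{z}R\int_0^1dx\,e^{zE^2h}\left[\partial_zF+2E^2hF\right],\qquad F=z\,w\big(xz,(1-x)z\big). \tag{14}$$

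Since $X_f/z$ decreases with $z$, we have $\partial_zF\ge0$. Also $F\ge2Bz/9$. Thus $J$ increases with $E$ and diverges as $E\to2M$. Equation (13) has exactly one root in $(0,2M)$ if $4G_VJ(0)<1$, and the vacuum is unstable if $4G_VJ(0)>1$.

The static value is

$$J(0)=C\int_0^\infty\frac{dz}{z}R\,W'(z),\qquad W(z)=\int_0^zw(s,z-s)\,ds. \tag{15}$$

The ratio $W'/B$ depends only on $Bz$. Appendix A shows that

$$W(0)=\tfrac12,\qquad 0\le W'\le\frac B4,\qquad \lim_{Bz\to\infty}\frac{W'}{B}=\frac29, \tag{16a}$$

$$W'(z)<B\int_0^1dx\,h\,e^{zBh}\qquad(z>0). \tag{16b}$$

## IV. Analytical results

### A. Mass of the charged $\rho$ meson and the critical coupling

Inserting the series (10) into Eq. (15) gives

$$W'(z)=\sum_{n,k}w_{nk}\,e^{-z(\epsilon_n+\epsilon_k')}\;\frac{\epsilon_ne^{z\epsilon_k'}-\epsilon_k'e^{z\epsilon_n}}{\epsilon_n-\epsilon_k'}.$$

The last factor is the value at $\epsilon=0$ of the straight line that meets $e^{z\epsilon}$ at $\epsilon_n$ and $\epsilon_k'$ (the tangent if they coincide). By convexity it is at most $1$. Equation (11) then gives

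$$W'(z)\le w(z,z)\le\tfrac89\,\theta(z). \tag{17}$$

Hence $J(0)\le\frac89K$, that is,

$$4G_VJ(0)\le\frac{8G_V}{9G_S}\left(1-\frac{m_0}{M}\right). \tag{18}$$

For $G_V\le\frac98G_S$ the mass is therefore positive at every field.

To obtain an explicit bound, write the numerator in Eq. (12) as half the sum of the two denominators plus $(E^2-\epsilon_n-\epsilon_k')/2$. The latter multiplies

$$I_{nk}(E)=\int_0^\infty\frac{dz\,R}{4\pi z}\int_0^zds\,e^{-s\epsilon_n-s'\epsilon_k'+E^2ss'/z},\qquad s'=z-s,$$

which is positive and increases with $E$. Consequently

$$J(E)-J(0)\le\frac{N_cE^2}{\pi}\sum_{n,k}w_{nk}I_{nk}(E)\le\frac{CE^2}{2}\int_0^\infty\frac{dz}{z}R\,W\,e^{zE^2/4}.$$

By Eq. (16a), $W\le\frac12+\frac14Bz\le2z\theta$. The right side is thus at most $E^2K$ times the mean of $ze^{zE^2/4}$ in the weight $R\theta/z$.

This weight is $z^{N-1}e^{-zM^2}$ times a decreasing function of $z$. Dropping the decreasing factor can only raise the mean of an increasing function. With $y=E^2/M^2$ we get

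$$J(E)\le K\left[\frac89+\frac{Ny}{(1-y/4)^{N+1}}\right]. \tag{19}$$

Now use Eq. (13), $4G_SK<1$ and $(1-y/4)^{N+1}\ge1-(N+1)y/4$. For all $B$,

$$\boxed{\;M_\rho^2(B)>\frac{4\Delta}{4N+(N+1)\Delta}\,M^2(B),\qquad \Delta=\frac{G_S}{G_V}-\frac89>0.\;} \tag{20}$$

For example, the parameters of Ref. [13] are $N=3$, $G_S=8.27\ {\rm GeV}^{-2}$ and $G_V=3.87\ {\rm GeV}^{-2}$. They give $M_\rho>0.54\,M(B)$ at every field.

It remains to show that $9/8$ is optimal. Put $I=C\int dz\,R/z$ and note that $B/4\le\theta\le B/4+1/(2z)$. The gap equation gives $BI<1/G_S$, so $M\to\infty$ as $B\to\infty$. Then $m_0/M$ and $\int dz\,R/z^2$ tend to zero, and Eq. (7) yields $BI\to1/G_S$.

For large $M$ one has $I\simeq C(N-1)!\,(\Lambda^2/M^2)^N$. Hence $M^{2N}\propto B$ and $B/M^2\to\infty$. We rescale $z$ by $M^2$ in Eq. (15) and apply dominated convergence with Eq. (16a). This gives $J(0)/(BI)\to2/9$, or

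$$\lim_{B\to\infty}4G_VJ(0)=\frac{8G_V}{9G_S}. \tag{21}$$

Since $J(0)$ is continuous in $B$ and vanishes at $B=0$, the mass reaches zero at a finite field whenever $G_V>\frac98G_S$. This proves statement 1.

### B. Critical magnetic field and weak-field slope

Let the couplings be arbitrary, subject only to the existence of a vacuum bound state $m_\rho<2M(0)$. At $B=0$ we have $F=1/2$, so

$$\frac1{4G_V}=C\int_0^\infty\frac{dz}{z}R\big|_{M(0)}\;m_\rho^2\int_0^1dx\,h\,e^{zm_\rho^2h}.$$

For $B\le m_\rho^2$, Eq. (16b) and $M(B)\ge M(0)$ show that the integrand in Eq. (15) is strictly smaller than this one. Hence $4G_VJ(0)<1$ in this range. Restoring $e$, a field at which the mass vanishes must obey

$$\boxed{\;eB_c>m_\rho^2.\;} \tag{22}$$

At weak field, $M(B)=M(0)+O(B^2)$ and

$$F=\tfrac12+\tfrac z2\left[B_ux^2+B_d(1-x)^2\right]+O(B^2).$$

After symmetrizing in $x\leftrightarrow1-x$, the bracket in Eq. (14) becomes $E^2h+\frac B4(1-2h)(1+2zE^2h)+O(B^2)$. Then $M_\rho^2=m_\rho^2-\kappa B+O(B^2)$, with $\kappa=\partial_BJ/\partial_{E^2}J$.

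Expand the exponential and define

$$b_n=\int_0^1h^n\,dx,\qquad r_n=\frac1{n!}\int_0^\infty\frac{dz}{z}R\,(zm_\rho^2)^n>0.$$

The slope is

$$\kappa=\frac{\sum_nr_n\,(2n+1)(b_n-2b_{n+1})/4}{\sum_nr_n\,(n+1)\,b_{n+1}}.$$

Since $b_n/b_{n+1}=(4n+6)/(n+1)$, the ratio of the $n$-th terms is $1+n/[2(n+1)^2]$. Its minimum is $1$, at $n=0$, and its maximum is $9/8$, at $n=1$. Therefore

$$\boxed{\;1<\kappa<\tfrac98.\;} \tag{23}$$

Equivalently, the gyromagnetic ratio $g=1+\kappa$ lies between $2$ and $17/8$. This proves statement 2.

### C. Spin-aligned condensate of finite amplitude

A positive mass does not exclude a first-order transition in which $M$ drops and a large vector condensate appears. We exclude it by an inequality of the form

$$\boxed{\;\Omega_q(M,V)\ge\Omega_q(\tilde M,0),\qquad \tilde M^2=M^2+\delta,\quad \delta=c\,\langle V^2\rangle.\;} \tag{24}$$

Together with Eq. (4), it implies

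$$\Omega(M,V)-\Omega(\tilde M,0)\ge\left(\frac1{4G_V}-\frac c{4G_S}\right)\langle V^2\rangle+\frac{m_0(\tilde M-M)}{2G_S}. \tag{25}$$

If $cG_V\le G_S$, every configuration with $V\ne0$ thus lies strictly above one with $V=0$.

Here we prove Eq. (24) with $c=8/9$, for spin-aligned fields and $N=2$. We use

$$\frac{(1-e^{-z\Lambda^2})^2}{z^2}=\int_0^{\Lambda^2}\!\!\int_0^{\Lambda^2}d\mu\,d\mu'\,e^{-z(\mu+\mu')}$$

to write $\Omega_q$ as a positive superposition of two-dimensional resolvent traces at $\lambda=M^2+\mu+\mu'$. (Fry used a similar reduction in QED [14].) It is then enough to show that, for all $\lambda>0$,

$$\overline{\rm Tr}\left[\frac1{\lambda+\mathcal D^2}-\frac1{\lambda+\delta+\mathcal D_0^2}\right]\ge0. \tag{26}$$

*Step 1: an exact expression.* Fix the Bloch momentum and define

$$\alpha=\frac\lambda{\lambda+H_u},\qquad\beta=\frac\lambda{\lambda+H_d},\qquad Y=\frac{\alpha^{1/2}\,v\,\beta^{1/2}}{\sqrt\lambda},\qquad\phi(y)=\frac y{1+y}.$$

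Eliminate the components $u_\downarrow$ and $d_\uparrow$ from $\mathcal D-i\sqrt\lambda$. The remaining diagonal blocks are $-i\sqrt\lambda\,\alpha^{-1}$ and $-i\sqrt\lambda\,\beta^{-1}$, and they are coupled by $-v$. Hence

$$\frac{\det(\lambda+\mathcal D^2)}{\det(\lambda+\mathcal D_0^2)}=\left[\det(1+Y^\dagger Y)\right]^2. \tag{27}$$

We differentiate the logarithm, using $2\lambda\,\partial_\lambda Y=Y-\alpha Y-Y\beta$, and find

$$\Gamma\equiv\frac\lambda2{\rm Tr}\left[\frac1{\lambda+\mathcal D_0^2}-\frac1{\lambda+\mathcal D^2}\right]={\rm Tr}\,\alpha\,\phi(YY^\dagger)-{\rm Tr}\,(1-\beta)\,\phi(Y^\dagger Y). \tag{28}$$

These are matrix identities when the Landau levels are truncated. The truncation can be removed because $Y$ is Hilbert–Schmidt and the resolvent difference is trace class.

*Step 2: reduction to finite rank.* For $0<t<1$, let $P_t$ and $Q_t$ be the spectral projectors on $\alpha>t$ and $\beta>1-t$. Then $\alpha=\int_0^1P_t\,dt$ and $\beta=\int_0^1Q_t\,dt$. Inequality (B1) of Appendix B gives

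$$\Gamma\le\int_0^1dt\,{\rm Tr}\,\phi(Y_tY_t^\dagger),\qquad Y_t=P_tYQ_t. \tag{29}$$

For $y\ge0$ one has $\phi(y)=\min_\zeta[(1-\zeta)^2+\zeta^2y]$. Applying this to the nonzero eigenvalues gives, for any real $\zeta$,

$$\Gamma\le(1-\zeta)^2\int_0^1{\rm rank}\,Y_t\,dt+\zeta^2\int_0^1{\rm Tr}\,Y_tY_t^\dagger\,dt. \tag{30}$$

The rank of $Y_t$ is at most $t\,{\rm Tr}P_t+(1-t)\,{\rm Tr}\,Q_t$. The first integral is therefore at most $\frac12({\rm Tr}\,\alpha^2+{\rm Tr}\,\beta^2)$. In the eigenbases of $\alpha$ and $\beta$, the second integral is

$$\sum_{i,j}\max(\alpha_i+\beta_j-1,0)\,|Y_{ij}|^2\le\sum_{i,j}\alpha_i\beta_j|Y_{ij}|^2=\frac1\lambda{\rm Tr}\left[\alpha^2v\beta^2v^*\right].$$

*Step 3: comparison with a mass shift.* We now pass to traces per unit area, denote the resulting average of $\Gamma$ by $\overline\Gamma$, and put

$$S=\frac{\lambda^2}2\,\overline{\rm Tr}\,(\lambda+\mathcal D_0^2)^{-2}.$$

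Since $H_u$ and $H_d$ are blocks of $\mathcal D_0^2$, we have $\frac12(\overline{\rm Tr}\,\alpha^2+\overline{\rm Tr}\,\beta^2)\le S$.

Next, $\alpha^2=\int d\nu(s)\,e^{-sH_u}$ with the probability measure $d\nu=\lambda^2se^{-\lambda s}ds$, and likewise for $\beta^2$. Also $\int d\nu\,\theta=\pi S$. Equations (9) and (11) give

$$\overline{\rm Tr}\left[\alpha^2v\beta^2v^*\right]\le\frac{\langle|v|^2\rangle}{2\pi}\cdot\frac89\int d\nu\,\theta=\frac89S\langle V^2\rangle=S\delta.$$

Thus $\overline\Gamma\le S[(1-\zeta)^2+\zeta^2\delta/\lambda]$. Minimizing over $\zeta$,

$$\overline\Gamma\le\frac{S\delta}{\lambda+\delta}\le\frac\lambda2\,\overline{\rm Tr}\left[\frac1{\lambda+\mathcal D_0^2}-\frac1{\lambda+\delta+\mathcal D_0^2}\right]. \tag{31}$$

The last step uses $(\lambda+\epsilon)/(\lambda+\delta+\epsilon)\ge\lambda/(\lambda+\delta)$ for $\epsilon\ge0$.

Equation (31) is Eq. (26), so statement 3 is proved. By Eq. (21), the constant $8/9$ cannot be lowered.

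### D. Charged and neutral condensates together

A charged vortex lattice can induce neutral vector fields. We therefore let all four entries of $\hat v$ be arbitrary. This covers $\rho^\pm$, $\rho^0$ and $\omega$ with both transverse polarizations. Both $N\ge2$ and $T\ge0$ are now arbitrary.

At each Bloch momentum, $AA^\dagger$ and $A^\dagger A$ have the same nonzero spectrum. The index of $A$ is fixed by the flux [15] and is unchanged by the bounded term $\hat v$. Hence

$$\overline{\rm Tr}\,e^{-z\mathcal D^2}=\frac{B_u-B_d}{2\pi}+2\,\overline{\rm Tr}\,e^{-zA^\dagger A}. \tag{32}$$

Only the spin-down block needs an estimate. This is useful because its zero modes belong to the quark with the smaller charge.

We apply Klein's inequality [16],

$${\rm Tr}\,e^{-H'}\ge{\rm Tr}\,e^{-H}-{\rm Tr}\left[(H'-H)e^{-H}\right],$$

to $H'=z(A^\dagger A-\delta)$ and $H=zA_0^\dagger A_0$. The terms linear in $\hat v$ vanish, since the covariant derivative of the kernel (8) is zero at coincident points. The diagonal of $e^{-H}$ has the flavor entries

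$$k_u=\frac{B_u}{4\pi}\left(\coth B_uz-1\right)\le\frac1{4\pi z}\le k_d=\frac{B_d}{4\pi}\left(\coth B_dz+1\right).$$

It follows that $\overline{\rm Tr}\,[\hat v^\dagger\hat v\,e^{-H}]\le2k_d\langle V^2\rangle$. Put $\Theta=\overline{\rm Tr}\,e^{-z\mathcal D_0^2}$. Using $B_u>B_d$ and $e^{z\delta}\ge1+z\delta$ for the index term, we obtain

$$e^{z\delta}\,\overline{\rm Tr}\,e^{-z\mathcal D^2}\ge\Theta+z\left[\delta\,\Theta-4k_d\langle V^2\rangle\right]. \tag{33}$$

With $t=\tanh B_dz$ and $B_u=2B_d$,

$$\frac{4k_d}{\Theta}=\frac{2(1+t)}{2+t^2}\le\frac1{\sqrt3-1}, \tag{34}$$

because $2+t^2-2(\sqrt3-1)(1+t)=(t-\sqrt3+1)^2$.

The bracket in Eq. (33) is therefore nonnegative for $c=1/(\sqrt3-1)$. The weight in Eq. (5) is positive, so Eq. (24) holds with this constant. By Eq. (25), the minimum of $\Omega$ has $V=0$ at every field and temperature if

$$\boxed{\;G_V/G_S\le\sqrt3-1\simeq0.732.\;} \tag{35}$$

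This proves statement 4. It applies directly to the model of Ref. [13], where $G_V/G_S\simeq0.47$. The ratio $1.73/2.388\simeq0.724$ of Ref. [8] also satisfies (35), although it was fitted with a different regulator.

## V. Conclusion

In the Pauli–Villars regularized NJL model, the ratio $G_V/G_S$ alone decides whether the spin-aligned charged $\rho$ ever becomes massless, and the critical ratio is exactly $9/8$. For a bound vacuum $\rho$ and $G_V<\frac98G_S$, the mass first decreases, attains a positive minimum and eventually grows without bound. Above the critical ratio it does vanish, but later than for a point-like particle. The values $eB_c\simeq0.2\ {\rm GeV}^2$ and $\kappa\approx3$ of Ref. [8] therefore cannot occur in this gauge-invariant treatment for any parameters that bind the $\rho$ at its physical mass.

Inequality (24) goes beyond the pole equation. It shows that a vector condensate lowers the energy of the Dirac sea by no more than a definite increase of the scalar mass does. It excludes first-order transitions without any expansion in the amplitude or any choice of vortex lattice.

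The results have several limitations:

- They concern the mean-field model, not QCD. Other regulators are not covered, and the fitted value of $G_V/G_S$ depends on the regulator.
- The optimality of $9/8$ and the eventual growth of the mass use $eB\gg\Lambda^2$, where the model is not realistic. The stability bounds hold at all fields.
- The finite-amplitude results assume a fixed external field, a uniform $M$, and no condensates other than the transverse vector fields of Sec. II.
- The constant $\sqrt3-1$ is not claimed to be optimal. Whether it can be raised to $9/8$ remains open.

## Appendix A: Properties of the function $W$

Put $\xi(s,s')=X_u/(X_u+2X_d)$. From $\partial_s\ln X_u=2w/\xi-2B_u$ and $\partial_{s'}\ln X_d=2w/(1-\xi)-2B_d$ we get

$$\partial_s\xi=2w(1-\xi)-2B_uh(\xi),\qquad\partial_{s'}\xi=-2w\xi+2B_dh(\xi). \tag{A1}$$

Integrate the difference of these equations along $s+s'=z$, where $\xi$ runs from $0$ to $1$. The result is

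$$W(z)=\frac12+B\int_0^zh(\xi)\,ds. \tag{A2}$$

Now consider the curves $ds/dz=\xi$, $ds'/dz=1-\xi$. They issue from the origin and fill the quadrant. Along them, Eq. (A1) reduces to the autonomous equation

$$\frac{d\xi}{dz}=U(\xi),\qquad U(\xi)=-2B\,h(\xi)\left(\xi-\tfrac13\right). \tag{A3}$$

Label each curve by $\eta=\xi|_{z=0}$. Then $s=\int_0^z\xi\,dz'$ increases from $0$ to $z$ as $\eta$ goes from $0$ to $1$.

For an autonomous flow, $U(\eta)\,\partial_\eta\xi=U(\xi)$. Integration in $z$ gives $U(\eta)\,\partial_\eta s=\xi-\eta$, and so $U(\xi)\,\partial_\eta s=(\xi-\eta)\,\partial_\eta\xi$. We change variables from $s$ to $\eta$ in Eq. (A2), differentiate, and integrate by parts:

$$\frac{W'}B=\int_0^1d\eta\left[h(\xi)\,\partial_\eta\xi+(\xi-\eta)\,\partial_\eta h(\xi)\right]=\int_0^1h(\xi)\,d\eta. \tag{A4}$$

We have $0\le h\le1/4$. For $0<\eta<1$ the flow drives $\xi$ monotonically to $1/3$, where $h=2/9$. This proves Eq. (16a), and also gives $W'(0)=B/6$.

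Differentiating once more and integrating by parts,

$$W''=B\int_0^1U(\eta)\,\partial_\eta h(\xi)\,d\eta=2B^2\int_0^1\chi(\eta)\,h(\xi)\,d\eta, \tag{A5}$$

where $\chi(\eta)=3[r^2-(\eta-\frac49)^2]$ and $r=\sqrt7/9$. In particular $W''(0)=B^2/30$. To estimate $W''(z)-W''(0)$, recall that $\xi$ lies between $\eta$ and $1/3$.

Where $\chi<0$, either $\eta<1/3$ or $\eta>2/3$, so $h(\eta)\le h(1/3)$. Concavity of $h$ gives $h(\xi)\ge h(\eta)$. This region makes a nonpositive contribution.

Where $\chi\ge0$, we use

$$\frac{d\,h(\xi)}{dz}=4B\,h(\xi)\left[\left(\xi-\tfrac5{12}\right)^2-\tfrac1{144}\right]\le B\left(\eta-\tfrac5{12}\right)^2.$$

The inequality holds because $4h\le1$ and the bracket is convex in $\xi$ and vanishes at $\xi=1/3$. Moreover,

$$\int_{\chi\ge0}\chi(\eta)\left(\eta-\tfrac5{12}\right)^2d\eta=4r^3\left(\frac{r^2}5+\frac1{36^2}\right)<\frac1{500}.$$

Hence $W''\le B^2/30+B^3z/250$. For $z>0$ it follows that

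$$\frac{W'}B\le\frac16+\frac{Bz}{30}+\frac{(Bz)^2}{500}<\frac16+\frac{Bz}{30}+\frac{(Bz)^2}{280}\le\int_0^1dx\,h\,e^{zBh}.$$

The last step keeps the first three terms of the exponential series. This is Eq. (16b).

## Appendix B: A trace inequality

Let $Y$ be a Hilbert–Schmidt operator, let $P$ and $Q$ be orthogonal projectors on its target and source spaces, and let $\phi(y)=y/(1+y)$. Then

$${\rm Tr}\,P\,\phi(YY^\dagger)-{\rm Tr}\,(1-Q)\,\phi(Y^\dagger Y)\le{\rm Tr}\,\phi(PYQY^\dagger P). \tag{B1}$$

We use two standard facts [16]. First, $\phi$ is operator monotone. Second, for a projector $P$ and $Z\ge0$,

$${\rm Tr}\,P\,\phi(Z)\le{\rm Tr}\,\phi(PZP), \tag{B2}$$

which is Jensen's inequality in an eigenbasis of $PZP$.

Since $YY^\dagger\ge YQY^\dagger$, the operator $\phi(YY^\dagger)-\phi(YQY^\dagger)$ is positive. Its trace against $P$ is at most its full trace, so

$${\rm Tr}\,P\left[\phi(YY^\dagger)-\phi(YQY^\dagger)\right]\le{\rm Tr}\,\phi(Y^\dagger Y)-{\rm Tr}\,\phi(QY^\dagger YQ)\le{\rm Tr}\,(1-Q)\,\phi(Y^\dagger Y).$$

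The last step is Eq. (B2) for the projector $Q$. Applying Eq. (B2) once more, to ${\rm Tr}\,P\,\phi(YQY^\dagger)$, gives Eq. (B1).

## References

1. V. Skokov, A. Yu. Illarionov and V. Toneev, Int. J. Mod. Phys. A **24**, 5925 (2009).
2. V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Nucl. Phys. B **462**, 249 (1996).
3. M. N. Chernodub, Phys. Rev. D **82**, 085011 (2010).
4. Y. Hidaka and A. Yamamoto, Phys. Rev. D **87**, 094502 (2013), arXiv:1209.0007.
5. G. S. Bali, B. B. Brandt, G. Endrődi and B. Glässle, Phys. Rev. D **97**, 034505 (2018).
6. M. N. Chernodub, arXiv:1309.4071.
7. M. N. Chernodub, Phys. Rev. Lett. **106**, 142003 (2011), arXiv:1101.0117.
8. H. Liu, L. Yu and M. Huang, arXiv:1408.1318.
9. G. Cao, arXiv:1906.01398.
10. J. P. Carlomagno, D. Gómez Dumm, M. F. Izzo Villafañe, S. Noguera and N. N. Scoccola, arXiv:2209.10679.
11. M. Coppola, D. Gómez Dumm, S. Noguera and N. N. Scoccola, arXiv:2312.16675.
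12. J. Chao and K. Xu, arXiv:2604.24595.
13. Z. Liu, M. Zhou, Y. Tian, R. Zhou, G. Shao and S. Mao, arXiv:2605.00561.
14. M. P. Fry, arXiv:hep-th/9410126.
15. Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979).
16. E. A. Carlen, *Trace inequalities and quantum entropy: an introductory course*, Contemp. Math. **529**, 73 (2010).
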